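\documentclass[pra,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lin}{\Lambda_{\rm in}}
\newcommand{\Lout}{\Lambda_{\rm out}}

\begin{document}

\title{The size of the steering domain in not completely positive open quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steering from a passive reference supplies a domain for reduced dynamics that is not completely positive (NCP). We determine how large a domain can be guaranteed for a prescribed map, when the tripartite state is required to define a map for every system-environment unitary. Every trace and hermiticity preserving map is realized on its positivity domain scaled by one half about any of its points, with an environment no larger than the system. The factor one half is optimal. It is also the limit of what can be computed: no algorithm can distinguish domains that are realized in full from those that cannot be realized even after scaling by $1/2+\epsilon$. The reference and the environment may be infinite dimensional, and we give a two qubit map and domain for which the environment has to be.
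\end{abstract}

\maketitle

\section{Introduction}

A quantum system that is already correlated with its surroundings when an experiment begins cannot be placed in an arbitrary state without disturbing those correlations. The map describing its later evolution therefore comes with a domain, and the domain is as much a part of the physics as the map. In this paper we ask how large that domain can be when the map is given.

For an uncorrelated environment the question does not arise. The dynamics is completely positive (CP) and applies to all states. Whether a map is of this kind is read off from its Choi matrix~\cite{choi}, and if it is, an environment of dimension $d^2$ realizes it on a $d$ level system~\cite{stinespring}. Pechukas, and Jordan, Shaji and Sudarshan, showed that a linear assignment of joint states that is positive on all system states must be a product assignment~\cite{pechukas,jordan}. With initial correlations the map can be NCP, but it then has physical meaning only on a compatibility domain. This lies inside the positivity domain, the set of states that the map sends to states~\cite{jordan}.

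Buscemi described the initial conditions by a single state $\rho_{RSE}$ of a reference $R$, the system $S$ and the environment $E$, from which the states of $SE$ are steered~\cite{buscemi}. Joseph and Shaji argued that the reduced steering set of $S$ is the domain of the map induced by an arbitrary unitary on $SE$, whether or not that map is CP~\cite{joseph}. They worked in finite dimensions and left the infinite dimensional case open. Their statement needs a consistency condition, namely that the steered state of $S$ determines that of $SE$~\cite{dsl,sargolzahi}. It also does not say which pairs of a map and a domain can occur.

Partial answers to this converse question are known. Carteret, Terno and \.Zyczkowski gave necessary conditions for a map to arise from a linear assignment~\cite{carteret}. Dominy and Lidar realized every map on its whole positivity domain, but with initial states that are only required to define a map for one chosen unitary~\cite{dominy}. Cao \emph{et al.}\ wrote every map that takes some invertible state to an invertible state as a channel composed with the inverse of a channel~\cite{cao}. This gives a consistent realization on a domain whose size depends on the map. For transposition it is the state space scaled by $1/(d+1)$, which is $1/27$ of the volume of the Bloch ball for a qubit, and they asked what prevents a larger domain and how a maximal one can be found. Recently Fullwood and Ye determined the domains of a particular family of assignments~\cite{fullwood}.

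We consider all consistent tripartite states, in any dimension of $R$ and $E$. We show that the positivity domain scaled by $1/2$ can always be realized, for every map and every $d$, and that no larger constant has this property. Our main result is that beyond this constant the problem is undecidable, even approximately. NCP dynamics on a prescribed domain thus has no counterpart of Choi's test or of Stinespring's bound on the environment.

The next section contains the general proofs. In Sec.~\ref{sec:role} we draw their consequences and compare them with earlier work. Explicit examples follow in Sec.~\ref{sec:examples}, and Sec.~\ref{sec:conclusion} concludes.

\section{Attainable domains of NCP reduced dynamics}\label{sec:main}

\subsection{Steering sets and physical domains}\label{sec:setup}

Let $S$ have finite dimension $d\ge2$, and let $R$ and $E$ have separable Hilbert spaces. A bounded operator $P\ge0$ on $R$ steers $SE$ to
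\begin{equation}
\rho^P_{SE}=\frac{\Tr_R[(P\otimes\openone)\rho_{RSE}]}{\Tr[(P\otimes\openone)\rho_{RSE}]},
\end{equation}
provided the denominator is not zero. These states form the steering set, which is convex. Their marginals $\rho_S^P$ form the reduced steering set. We call $\rho_{RSE}$ \emph{consistent} if the conclusion of Ref.~\cite{joseph} holds for it, that is, if for every unitary $U$ on $SE$ the final state $\Tr_E[U\rho^P_{SE}U^\dagger]$ is a function of $\rho^P_S$. We first put this condition in a usable form. In finite dimensions the reformulation is essentially known~\cite{dsl,sargolzahi}.

Consistency certainly holds if $\Tr_E$ is injective on the steering set. Suppose instead that two steered states with the same marginal differ by $\Delta\ne0$. Being traceless, $\Delta$ has orthonormal eigenvectors $v_+,v_-$ with eigenvalues $\delta_+>0>\delta_-$. Let $U$ send them to $\ket0\ket e$ and $\ket1\ket e$, for a unit vector $\ket e$ of $E$, and let $U'$ be $U$ preceded by the exchange of $v_+$ and $v_-$. Then
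\[
\Tr_E[U\Delta U^\dagger-U'\Delta U'^\dagger]=(\delta_+-\delta_-)(\proj0-\proj1).
\]
One of the two unitaries therefore gives different final states from the same initial state. So consistency is equivalent to injectivity.

For a consistent state the inverse of $\Tr_E$ is an affine assignment map $\cA$. It extends linearly to the finite dimensional span of the reduced steering set, so it is continuous and assigns states to the closure of that set as well.

Throughout, $\Phi$ is a linear, trace and hermiticity preserving map on the operators of $S$. We call a compact convex set $K$ of states a \emph{physical domain} of $\Phi$ if it is the closure of the reduced steering set of a consistent state, on which some unitary induces $\Phi$. There are then a unitary $U$ and an affine map $\cA$ from $K$ to the states of $SE$ with
\begin{equation}\label{eq:assign}
\Tr_E\cA(\rho)=\rho,\qquad \Tr_E[U\cA(\rho)U^\dagger]=\Phi(\rho).
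\end{equation}
Conversely, given Eq.~(\ref{eq:assign}), take a dense sequence $\rho_k$ in $K$ and probabilities $p_k>0$, and put
\begin{equation}\label{eq:ref}
\rho_{RSE}=\sum_kp_k\proj k\otimes\cA(\rho_k).
\end{equation}
Every steered state has the form $\cA(\rho)$ with $\rho\in K$, so this state is consistent and $K$ is a physical domain. If $K$ is a polytope, its vertices suffice. The reference is then finite dimensional and the reduced steering set is exactly $K$. It also follows that compact convex subsets of physical domains are physical.

To construct solutions of Eq.~(\ref{eq:assign}) it is enough to give a \emph{model}: an affine encoding $\cE$ of $K$ into the states of some system $B$, and two channels from $B$ to $S$, with
\begin{equation}\label{eq:model}
\Lin(\cE(\rho))=\rho,\qquad\Lout(\cE(\rho))=\Phi(\rho).
\end{equation}
Indeed, let $V_{\rm in},V_{\rm out}$ be Stinespring isometries of the channels into a common space $SE$. If $B$ is finite dimensional, $E$ can be taken finite dimensional and the two ranges have equal codimension. Otherwise we enlarge $E$ to make both codimensions infinite. In either case there is a unitary with $UV_{\rm in}=V_{\rm out}$, and $\cA(\rho)=V_{\rm in}\cE(\rho)V_{\rm in}^\dagger$ satisfies Eq.~(\ref{eq:assign}).

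Every physical domain lies in the positivity domain
\[
\cD_\Phi=\{\rho:\ \rho\ge0,\ \Tr\rho=1,\ \Phi(\rho)\ge0\}.
\]
To compare sizes, we write
\begin{equation}
K[s,\rho_0]=\{s\rho+(1-s)\rho_0:\ \rho\in K\}
\end{equation}
for $K$ scaled by a factor $s\in(0,1]$ about a point $\rho_0\in K$. These sets increase with $s$.

\subsection{One half of the positivity domain}\label{sec:half}

Fix $\rho_0\in\cD_\Phi$ and let $E$ be a copy of $S$. For $\rho\in\cD_\Phi$ define
\begin{equation}\label{eq:half}
\cA\Big(\frac{\rho+\rho_0}2\Big)=\frac12\,\rho\otimes\Phi(\rho_0)+\frac12\,\rho_0\otimes\Phi(\rho).
\end{equation}
The right side is affine in $\rho$ and is a separable state. Its marginal on $S$ is $(\rho+\rho_0)/2$ and its marginal on $E$ is $\Phi((\rho+\rho_0)/2)$. Equation~(\ref{eq:assign}) therefore holds with $U$ the swap, which proves the following.

\begin{result}\label{res:half}
For every $\Phi$ and every $\rho_0\in\cD_\Phi$, the set $\cD_\Phi[1/2,\rho_0]$ is a physical domain of $\Phi$, with an environment of dimension $d$.
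\end{result}

To see that the constant cannot be raised, let $\Phi$ be transposition, so that $\cD_\Phi$ contains all states. Suppose that Eq.~(\ref{eq:assign}) holds on $\cD_\Phi[s,\rho_0]$ with $s>1/2$. Let $\ket0,\ket1$ be orthonormal eigenvectors of $\rho_0$, with $\ket1$ belonging to the smallest eigenvalue $\lambda$. Put
\[
\ket\psi=\sqrt{1-u}\,\ket0+e^{i\varphi}\sqrt u\,\ket1,
\]
and let $\av\cdot$ be the expectation in $\cA(s\proj\psi+(1-s)\rho_0)$. Define
\[
l_1=\ket0\bra1\otimes\openone,\qquad l_2=U^\dagger\big(\overline{\ket0\bra1}\otimes\openone\big)U,
\]
where the bar is complex conjugation in the basis that defines the transposition. The transpose of a state is its complex conjugate, so Eq.~(\ref{eq:assign}) gives
\begin{align*}
\av{l_1}=\overline{\av{l_2}}&=se^{i\varphi}\sqrt{u(1-u)},\\
\av{l_1^\dagger l_1}=\av{l_2^\dagger l_2}&=su+(1-s)\lambda .
\end{align*}
Applying $|\av l|^2\le\av{l^\dagger l}$ to $l=e^{-i\varphi}l_1+e^{i\varphi}l_2$, we find
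\[
2s^2u(1-u)\le su+(1-s)\lambda+{\rm Re}\big(e^{2i\varphi}\av{l_1^\dagger l_2}\big).
\]
Because $\cA$ is affine, $\av{l_1^\dagger l_2}$ is a linear combination of $1$ and $e^{\pm i\varphi}$. The last term thus vanishes on averaging over $\varphi$. Choosing $u=(2s-1)/4s$ gives the following bound.

\begin{result}\label{res:sharp}
If the state space scaled by $s>1/2$ about $\rho_0$ is a physical domain of transposition, then
\begin{equation}\label{eq:sharp}
(2s-1)^2\le8(1-s)\lambda_{\min}(\rho_0).
\end{equation}
In particular $s\le1/2+1/\sqrt d$ for every $\rho_0$, and $s>1/2$ is impossible when $\rho_0$ is singular.
\end{result}

The constant in Result~\ref{res:half} is therefore optimal in each dimension. It remains the best dimension independent constant even if one is free to choose the center.

\subsection{Beyond one half}\label{sec:undec}

Individual maps can of course do better than one half. To show that these cases cannot be recognized, we turn a nonlocal game into a map and a domain.

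In a game $G$ two players receive questions $x,y$ with rational probabilities $\pi(x,y)$ and return answers $a,b$, which are accepted or rejected by a fixed rule. All question and answer sets are finite. Let $w(p)$ be the winning probability of a table of conditional probabilities $p(a,b|x,y)$. Let $\omega(G)$ be its supremum over finite dimensional entangled strategies. Allowing tensor products of separable Hilbert spaces does not change the supremum, as one sees by truncating the Schmidt decomposition. We use three published facts.

\begin{enumerate}
\item For every rational $\gamma>0$, one can compute from a Turing machine a game with $\omega(G)=1$ if the machine halts and $\omega(G)\le\gamma$ if it does not. For $\gamma=1/2$ this is the theorem ${\rm MIP}^*={\rm RE}$~\cite{mipre}. Smaller $\gamma$ follows from Yuen's theorem~\cite{yuen}: if $\omega(G)\le1/2$, the $k$-fold parallel repetition ($k\ge2$) has value at most $c\,s_Gk^{-1/4}\log k$, where $c$ is universal and $s_G$ is the bit length of the answers.
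\item If $\sigma_{a|x}\ge0$ and $\sum_a\sigma_{a|x}$ is a state independent of $x$, then measurements labeled by $x$ on a purifying system produce the unnormalized conditional states $\sigma_{a|x}$~\cite{hjw}. For separable spaces see Ref.~\cite{wright}.
\item The polytope of classical tables has the same affine hull as the polytope of no-signaling tables~\cite{pironio}. The uniform table $p_{\rm u}$, which is the average of the deterministic ones, is therefore interior to it within that hull.
\end{enumerate}

\emph{The map and the domain.} Fix a rational $\epsilon\in(0,1/4)$ and put $\eta=\epsilon/4$. Let $p$ be a rational, strictly positive, no-signaling table with
\begin{equation}\label{eq:wp}
w(p)\ge1-\epsilon/2,
\end{equation}
and let $p(a|x)$ be its marginal. We take $S=J\otimes C\otimes L$. The register $J$ has dimension $n\ge(80/\epsilon^2)^2$, with $n$ also larger than the number of answers $b$. The register $C$ has a basis $\ket y$ labeled by the questions of the second player. The register $L$ has a basis vector $\ket\emptyset$ and one basis vector $\ket h$ for each function $h$ from questions $x$ to answers $a$. On $L$ define
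\begin{align*}
t_{a|x}&=\sum_{h:\,h(x)=a}\ \prod_{x'}p(h(x')|x')\,\proj h,\\
\tau_{a|x}&=(1-\eta)\,p(a|x)\proj\emptyset+\eta\,t_{a|x}.
\end{align*}
Both operators have trace $p(a|x)$, and their sums over $a$ do not depend on $x$.

The $\tau_{a|x}$ obey no other linear relations. If $\sum c_{ax}\tau_{a|x}=0$, then $\sum_xc_{h(x)x}=0$ for every $h$. Changing one value of $h$ at a time shows that $c_{ax}=c_x$, with $\sum_xc_x=0$. Hence any family indexed by $a|x$ whose sum over $a$ is independent of $x$ is the image of the $\tau_{a|x}$ under a linear map. This makes the maps below well defined.

Fix a question $y_0$. Let $\psi$ run over the projectors onto the vectors $\ket y$ and, for $y\ne y_0$, $(\ket y\pm\ket{y_0})/\sqrt2$. Consider the states
\begin{equation}\label{eq:vertices}
\rho^{j\psi}_{a|x}=\proj j\otimes\psi\otimes\frac{\tau_{a|x}}{p(a|x)}.
\end{equation}
Choose further rational states $\kappa_i$ that form a basis of the Hermitian operators modulo the span of these. Let $K$ be the convex hull of all the $\rho^{j\psi}_{a|x}$ and $\kappa_i$. It is a polytope with nonempty interior in the state space. Label distinct basis vectors of $S$ by the answers $b$ and by one more symbol $\perp$, and set $\Phi(\kappa_i)=\proj\perp$ and
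\begin{align}
\Phi(\rho^{j\psi}_{a|x})={}&(1-\eta)\sum_{y,b}\bra y\psi\ket y\,\frac{p(a,b|x,y)}{p(a|x)}\proj b\nonumber\\
&+\eta\proj\perp .\label{eq:Phi}
\end{align}
Since $p$ is no-signaling, this defines a trace and hermiticity preserving map with rational entries, and $K\subseteq\cD_\Phi$.

We also build a map whose positivity domain is exactly $K$. Describe $K$, among the unit trace Hermitian operators, by rational linear inequalities $f_k(\rho)\ge0$, $k=1,\dots,m$. By rescaling them and including a redundant one we can arrange that $\sum_kf_k=\Tr$. Put $F(\rho)={\rm diag}(f_1(\rho),\dots,f_m(\rho))$. For an operator $X$ on $S'=S\oplus\mathbb C^m\oplus\mathbb C^2$ with block $X_S$ on $S$, let $z=\Tr X-\Tr X_S$ and
\begin{equation}\label{eq:Phiprime}
\Phi'(X)=(1-\eta)\Phi(X_S)\oplus\eta F(X_S)\oplus{\rm diag}(-z,2z).
\end{equation}
This map preserves trace and hermiticity. A state has a positive image exactly when $z=0$ and $X_S\in K$, so $\cD_{\Phi'}=K$.

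\emph{From a strategy to a physical domain.} Suppose that $p$ comes from a finite dimensional strategy. Then $p(a,b|x,y)=\Tr[\sigma_{a|x}N_{b|y}]$, where $N_{b|y}$ are the measurements of the second player on a space $H$ and $\sigma_{a|x}$ are that player's unnormalized conditional states. On $B=(J\otimes C\otimes H)\oplus S$ put $\cE(\kappa_i)=0\oplus\kappa_i$ and
\begin{align*}
p(a|x)\,\cE(\rho^{j\psi}_{a|x})={}&(1-\eta)\proj j\otimes\psi\otimes\sigma_{a|x}\\
&\oplus\ \eta\proj j\otimes\psi\otimes t_{a|x}.
\end{align*}
Both channels begin by measuring which summand is occupied. On the first summand $\Lin$ discards $H$ and prepares $\ket\emptyset$, and on the second it is the identity. On the first summand $\Lout$ measures $y$ on $C$, measures $N_{b|y}$ on $H$ and prepares $\ket b$. On the second it prepares $\ket\perp$. Equation~(\ref{eq:model}) holds, so $K$ is a physical domain of $\Phi$ with finite dimensional $R$ and $E$.

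For $\Phi'$ take any $\rho_0\in K$ and $s=1/(1+\eta)$, so that $1-s=s\eta$. Encode $s\rho+(1-s)\rho_0$ as $s\cE(\rho)\oplus(1-s)F(\rho)$. The input channel applies $\Lin$ to the first summand and replaces the second by $\rho_0$. On the first summand, the output channel applies $\Lout$ with probability $1-\eta$ and prepares $\Phi'(\rho_0)$ with probability $\eta$. It places the second summand in $\mathbb C^m$. The output is $s\Phi'(\rho)+(1-s)\Phi'(\rho_0)$, as required. Since $s\ge1-\epsilon$, every $K[1-\epsilon,\rho_0]$ is a physical domain of $\Phi'$.

\emph{From a physical domain to a strategy.} Now drop the assumption that $p$ is quantum. Let $s=1/2+\epsilon$, and suppose that some $K[s,\rho_0]$ is a physical domain of $\Phi$ or of $\Phi'$, with assignment $\cA$ and unitary $U$. The obstacle to extracting a strategy is that the environment may know the question $y$. We isolate a part of the joint state in which it almost does not.

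Choose $j$ so that $\rho_0$ has weight at most $1/n$ on $\ket j$. Let $\Pi$ be the projector onto $\ket j\otimes C\otimes L\otimes E$. Suppressing the indices $a,x$, define
\begin{gather*}
\Omega_\psi=\cA\big(s\rho^{j\psi}_{a|x}+(1-s)\rho_0\big),\\
T_\psi=\bra j\Omega_\psi\ket j,\qquad\xi_\psi=\Tr_C[\psi\,T_\psi].
\end{gather*}
Here $T_\psi$ acts on $CLE$ and $\xi_\psi$ on $LE$. By the first condition in Eq.~(\ref{eq:assign}), $\Tr[(\openone-\psi)T_\psi]\le1/n$. Writing $T-\psi T\psi=(\openone-\psi)T+\psi T(\openone-\psi)$ and applying the Cauchy-Schwarz inequality to each term gives the usual gentle measurement bound
\begin{equation}\label{eq:gentle}
\|T_\psi-\psi\otimes\xi_\psi\|_1\le2/\sqrt n .
\end{equation}

For $y\ne y_0$ let $\psi_\pm$ project onto $(\ket y\pm\ket{y_0})/\sqrt2$. Since $\cA$ is affine, $T_y+T_{y_0}=T_{\psi_+}+T_{\psi_-}$. By Eq.~(\ref{eq:gentle}), the operator
\[
\proj y\otimes\xi_y+\proj{y_0}\otimes\xi_{y_0}-\sum_\pm\psi_\pm\otimes\xi_{\psi_\pm}
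\]
has trace norm at most $8/\sqrt n$. Multiplying it by $\proj y-\proj{y_0}$ and tracing out $C$ removes the last two terms and leaves
\begin{equation}\label{eq:indep}
\|\xi_y-\xi_{y_0}\|_1\le8/\sqrt n .
\end{equation}
Therefore, for every $y$,
\begin{equation}\label{eq:product}
\big\|\Pi\,\Omega_y\Pi-\proj j\otimes\proj y\otimes\xi_{y_0}\big\|_1\le10/\sqrt n .
\end{equation}

Restore the indices $a,x$. The sum $\sum_ap(a|x)\xi^{a|x}_{y_0}$ is independent of $x$, because $\sum_a\tau_{a|x}$ is. Its trace lies between $s$ and $1$. By the second fact, the first player can steer the second to the operators $p(a|x)\xi_{y_0}^{a|x}$ divided by this trace. On question $y$ the second player adjoins $\ket j\ket y$, applies $U$ and measures the system in its basis. The answer is $b$ if the outcome is labeled $b$, and is arbitrary otherwise.

Let $W_{xya}=U^\dagger(\sum_b\proj b\otimes\openone)U$, where the sum is over the answers $b$ that win given $x,y,a$. For a family $O$ of operators $O_{xya}$ write
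\[
\av O=\sum_{x,y,a}\pi(x,y)\,p(a|x)\Tr\big[\Omega^{a|x}_yO_{xya}\big].
\]
This is a normalized positive functional. Dividing by a trace at most one only increases the winning probability, so Eq.~(\ref{eq:product}) gives
\begin{equation}\label{eq:value}
\omega(G)\ge\av{\Pi W\Pi}-10/\sqrt n .
\end{equation}

The first condition in Eq.~(\ref{eq:assign}) gives $\av\Pi\ge s$. The second, together with Eqs.~(\ref{eq:wp}), (\ref{eq:Phi}), (\ref{eq:Phiprime}) and the positivity of the image of $\rho_0$, gives for either map
\[
\av W\ge s(1-\eta)^2w(p)\ge s(1-\epsilon).
\]
Hence $\mu=\av{W+\Pi}\ge(1/2+\epsilon)(2-\epsilon)\ge1+\epsilon$. This is where the threshold one half enters, since two projectors whose expectations add up to more than one must overlap. Explicitly,
\[
2\,{\rm Re}\av{W\Pi}=\av{(W+\Pi)^2}-\mu\ge\mu^2-\mu\ge\epsilon ,
\]
and so $\av{\Pi W\Pi}\ge|\av{W\Pi}|^2\ge\epsilon^2/4$. With our choice of $n$, Eq.~(\ref{eq:value}) becomes
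\begin{equation}\label{eq:sound}
\omega(G)\ge\epsilon^2/8 .
\end{equation}

\emph{The reduction.} Given a Turing machine, compute the game of the first fact with $\gamma=\epsilon^2/16$. We do not know a good table $p$ in advance, so we use a finite list of them. By the third fact one can compute a rational $r>0$ such that every point of the no-signaling affine hull within Euclidean distance $r$ of $p_{\rm u}$ is a strictly positive classical table. Compute a finite set of rational no-signaling tables that comes within $\eta r$ of every no-signaling table. Keep those that are strictly positive and satisfy Eq.~(\ref{eq:wp}), and build $K$, $\Phi$ and $\Phi'$ for each.

If the machine does not halt, Eq.~(\ref{eq:sound}) is false. Then no set $K[1/2+\epsilon,\rho_0]$ is physical, for any table on the list and for either map.

If it halts, there is a finite dimensional quantum table $q$ with $w(q)\ge1-\eta$. Some table $p$ of our finite set lies within $\eta r$ of $(1-\eta)q+\eta p_{\rm u}$. It equals $(1-\eta)q+\eta p'$ with $p'$ strictly positive and classical. So $p$ is strictly positive, comes from a finite dimensional strategy and has $w(p)\ge(1-\eta)^2\ge1-\epsilon/2$. This table is on the list, and both models constructed above exist for it.

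An algorithm separating the two kinds of instances would thus reject every instance on the list if and only if the machine does not halt. Running it on the list in parallel with the machine itself would solve the halting problem. This establishes our main result.

\begin{result}\label{res:undec}
Fix a rational $\epsilon\in(0,1/4)$, and let all input data be rational.

(a) Given $\Phi$ and a polytope $K\subseteq\cD_\Phi$ with nonempty interior, no algorithm accepts whenever $K$ is a physical domain of $\Phi$ with finite dimensional $R$ and $E$, and rejects whenever no set $K[1/2+\epsilon,\rho_0]$ is a physical domain of $\Phi$ with any $R$ and $E$.

(b) Given only a map $\Phi$ with $\cD_\Phi$ nonempty, no algorithm accepts whenever all the sets $\cD_\Phi[1-\epsilon,\rho_0]$ are physical domains, and rejects whenever none of the sets $\cD_\Phi[1/2+\epsilon,\rho_0]$ is.
\end{result}

The gap cannot be widened, because scaling by $1/2$ always gives a physical domain by Result~\ref{res:half}.

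\section{The roles of the reference and the environment}\label{sec:role}

The consistency condition on the reference cannot be left out of the statement in Ref.~\cite{joseph}. If $R$ is a bit correlated with a qubit $E$ alone, the reduced steering set of a qubit $S$ is one point, and the swap can send it to different final states. The condition is automatic when $R$ has dimension $d$ and the reduced steering set has an interior, as for the nondegenerate steering ellipsoids of that work. In that case $P\mapsto\Tr_{RE}[(P\otimes\openone)\rho_{RSE}]$ is a surjection between spaces of equal dimension, so $\rho_S^P$ fixes $P$ up to a factor.

Consistency is also what makes the size of the domain a real question. It says that $SE$ carries no record of the preparation beyond the density matrix of $S$. If a map is demanded for only one unitary, the states $\rho\otimes\Phi(\rho)$ and the swap cover all of $\cD_\Phi$~\cite{carteret,dominy}. Equation~(\ref{eq:half}) is the linearization of this quadratic assignment at $\rho_0$. Its positivity rests on the coin tossing argument that makes any two measurements compatible after mixing each with an equal amount of noise~\cite{busch}. Results~\ref{res:half} and~\ref{res:sharp} show that the worst case price of consistency is exactly a factor of two in linear size.

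The gain over Ref.~\cite{cao} comes from the reference. There the correlations are produced by a channel acting on an earlier, uncorrelated state of $S$, which forces the encoding to be CP. The reference in Eq.~(\ref{eq:ref}) allows any encoding that is affine and positive on the domain. For transposition this raises the scale from $1/(d+1)$ to at least $1/2$, and Eq.~(\ref{eq:sharp}) shows that this is asymptotically optimal. In this wider setting, Result~\ref{res:undec}(b) says that there is no general procedure for finding even the approximate scale of a maximal domain.

Two further consequences concern the environment. For a rational polytope and a fixed dimension of $E$, Eq.~(\ref{eq:assign}) is a finite system of real polynomial equations and inequalities, whose solvability is decidable~\cite{tarski}. It follows, first, that no computable function of $K$ and $\Phi$ bounds the dimension of the environment needed in the cases where a finite one suffices. Second, no computable sequence of necessary conditions, such as a hierarchy of semidefinite programs, excludes all unphysical domains. Otherwise, running it alongside a search over the dimension of $E$ would contradict Result~\ref{res:undec}(a).

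The closest precedent for Result~\ref{res:undec} is the work of Wright and Farkas, who used steering to carry undecidability from Bell scenarios to contextuality scenarios~\cite{wright}. We use the second fact as they do. In their setting the relations among the preparations are imposed by hand, and the experimenter chooses among many measurements. Here there is one unitary, and the only relations are those among the density matrices of $S$. The register $L$ supplies the relations, and $C$ replaces the choice of measurement. The independence of that choice from the environment, Eq.~(\ref{eq:indep}), is a quantitative form of the argument of Pechukas~\cite{pechukas,jordan}. The register $J$ makes this argument work when nearly half of the state is arbitrary noise. The overlap estimate for $W$ and $\Pi$ is of the kind used for successive measurements in quantum cryptography~\cite{cks}.

\section{One and two qubit examples}\label{sec:examples}

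\subsection{Transposition}

About the maximally mixed state, transposition does somewhat better than one half. Let $\Theta(\rho)=(\rho^T+\openone\Tr\rho)/(d+1)$ be its optimal CP approximation~\cite{bdps}, and consider the state $\frac12\rho\oplus\frac12\rho^T$. Let $\Lin$ act as the identity on the first summand and as $\Theta$ on the second, and let $\Lout$ do the opposite. Their outputs are
\[
s\rho+(1-s)\frac\openone d,\qquad s=\frac{d+2}{2(d+1)},
\]
and the transpose of this state. This is a model for the state space scaled by $s$.

For a qubit the concentric ball of radius $2/3$ is therefore a physical domain. It fills $8/27$ of the Bloch ball, compared with $1/27$ in Ref.~\cite{cao}. By Eq.~(\ref{eq:sharp}), no ball of radius greater than $\sqrt3/2$ is physical. Among balls that touch the Bloch sphere, the largest physical radius is exactly $1/2$.

\subsection{A domain that needs an infinite environment}

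Our second example adapts the two overlapping pairings of levels with which Coladangelo and Stark separated finite from infinite dimensional Bell correlations~\cite{coladangelo}. On a space $H$ with basis $\ket k$, $k\ge0$, put $r=1/2$ and $\ket{v_k^\pm}=r^k\ket k\pm r^{k+1}\ket{k+1}$. Define six positive operators,
\begin{gather*}
Z_+=\sum_{k\ \rm even}r^{2k}\proj k,\qquad Z_-=\sum_{k\ \rm odd}r^{2k}\proj k,\\
X_\pm=\frac12\sum_{k\ \rm even}\proj{v_k^\pm},\qquad Y_-=\frac12\sum_{k\ \rm odd}\proj{v_k^-},\\
Y_+=\proj0+\frac12\sum_{k\ \rm odd}\proj{v_k^+}.
\end{gather*}
They span a four dimensional real space and satisfy
\begin{equation}\label{eq:sum}
X_++X_-=Y_++Y_-=Z_++Z_- .
\end{equation}

Let $\Gamma_0$ be the channel on $H$ with Kraus operators $\ket0\bra{2k}+\ket1\bra{2k+1}$. Let $\Gamma_1$ have Kraus operators $\ket1\bra{2k+1}+\ket2\bra{2k+2}$ together with $\proj0$. Let $\Xi$ be the channel from three levels to two with Kraus operators $\proj0$ and $\proj1+i\ket0\bra2$. The channel $\Gamma=(\Gamma_0+\Xi\circ\Gamma_1)/2$ has a qubit output. It sends $Z_+$, $Z_-$ and $X_+-X_-$ to nonzero multiples of $\proj0$, $\proj1$ and $\sigma_x$. It sends $Y_+-Y_-$ to $\proj0$ plus a nonzero multiple of $\sigma_y$. So it maps the span of the six operators bijectively onto the Hermitian operators of a qubit.

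Let $S=C\otimes L$ consist of two qubits, and identify the output levels $0,1,2$ of $\Gamma_0$ and $\Gamma_1$ with three orthonormal vectors of $S$. For $g$ in the span of the six operators, set
\begin{equation}
\Phi(\psi\otimes\Gamma(g))=\bra0\psi\ket0\,\Gamma_0(g)+\bra1\psi\ket1\,\Gamma_1(g).
\end{equation}
Let $K$ be the convex hull of the 36 states $\psi\otimes\Gamma(g)/\Tr g$, where $\psi$ is a Pauli eigenstate and $g$ is one of the six operators. This polytope has nonempty interior. It is a physical domain of $\Phi$: encode $\psi\otimes\Gamma(g)$ as $\psi\otimes g$, take $\Lin={\rm id}\otimes\Gamma$, and let $\Lout$ measure $C$ and apply $\Gamma_c$ on outcome $c$. A reference with 36 levels suffices.

Now take any solution of Eq.~(\ref{eq:assign}) on $K$. A positive operator with a pure marginal is a product, so $\cA(\psi\otimes\Gamma(g))=\psi\otimes\hat g_\psi$. The argument leading to Eq.~(\ref{eq:indep}), now with no error term, shows that $\psi=\proj0$ and $\psi=\proj1$ give the same operator $\hat g$ on $LE$. For $c=0,1$ the positive operators
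\[
g^{(c)}=U(\proj c\otimes\hat g)U^\dagger
\]
satisfy Eq.~(\ref{eq:sum}) and have the same rank as $\hat g$. Their marginals are $\Gamma_c(g)$, so they are supported on ${\rm supp}\,\Gamma_c(g)\otimes E$.

For $c=0$ this means that $Z_+^{(0)}=\proj0\otimes\alpha$ and $Z_-^{(0)}=\proj1\otimes\beta$, while $X_\pm^{(0)}$ is supported on $(\ket0\pm r\ket1)\otimes E$. The diagonal blocks of Eq.~(\ref{eq:sum}) give $\beta=r^2\alpha$, and hence
\begin{equation}\label{eq:rank1}
\rank\hat Z_+=\rank\hat Z_- .
\end{equation}

For $c=1$ let $M_{ik}$ be the blocks, acting on $E$, of the common sum in Eq.~(\ref{eq:sum}). The operator $Y_-^{(1)}$ is supported on $(\ket1-r\ket2)\otimes E$, and $Y_+^{(1)}$ on ${\rm span}\{\ket0,\ket1+r\ket2\}\otimes E$. Therefore $M_{02}=rM_{01}$ and $M_{22}=r^2M_{11}$. On the other hand, $Z_-^{(1)}$ is supported on level $1$ and $Z_+^{(1)}$ on levels $0$ and $2$, so $M_{01}=0$. It follows that
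\begin{align*}
Z_-^{(1)}&=\proj1\otimes M_{11},\\
Z_+^{(1)}&=\proj0\otimes M_{00}+r^2\proj2\otimes M_{11}.
\end{align*}
Since $\Tr M_{00}=\bra0\Gamma_1(Z_+)\ket0=1$, we obtain
\begin{equation}\label{eq:rank2}
\rank\hat Z_+\ge1+\rank\hat Z_- .
\end{equation}
Equations~(\ref{eq:rank1}) and~(\ref{eq:rank2}) can both hold only if the ranks are infinite.

\begin{result}\label{res:inf}
There are a two qubit map $\Phi$ and a polytope $K$ with nonempty interior such that $K$ is a physical domain of $\Phi$ with a finite dimensional reference, but not with any finite dimensional environment.
\end{result}

This cannot happen for CP maps, by Stinespring's theorem. A comparable effect is known for them under the extra requirement that the environment be in a tracial state~\cite{musat}. Here nothing is assumed about the state of the environment.

\section{Conclusion}\label{sec:conclusion}

The reduced steering set is a domain for the dynamics under every unitary exactly when the steered state of the system fixes that of the system and the environment. Among such domains, every map has one that is half the linear size of its positivity domain. No larger fraction is guaranteed, and no algorithm separates the cases in which the whole domain is attained from those in which little more than half is. Infinite dimensional environments fit into the same framework, and already for two qubits they produce domains that finite ones do not.

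Some questions remain. We have not found the largest physical ball for qubit transposition, whose radius lies between $2/3$ and $\sqrt3/2$. The dimension of the system grows with the instance in Result~\ref{res:undec}, and we do not know whether the exact problem is decidable in a fixed dimension. Finally, the polytopes in part (a) of that result have an interior, so that process tomography on them determines the map, but the positivity domains used in part (b) do not. We have not shown that (b) persists under this additional requirement.

\end{document}
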